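\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\def\be{\begin{equation}}
\def\en{\end{equation}}
\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}
\def\H{{\mathcal{H}}}
\def\C{{\mathcal{C}}}

\begin{document}

\title{A R\'enyi form of the monotonicity of entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Artstein-Ball-Barthe-Naor inequality is extended to the R\'enyi entropy of every order $r>1$ in the form
$(k-1)\,N_r^\alpha(S) \geq \sum_{i=1}^k N_r^\alpha(S-X_i)$.
Here $S$ is the sum of arbitrary independent random vectors $X_1,\dots,X_k$ in $\R^n$, and $\alpha \geq 6r-5$, regardless of $n$ and $k$. In particular, $N_r^\alpha(X_1+\dots+X_k)/k$ is non-decreasing in $k$ for i.i.d. summands. A version for general fractional partitions is also proved.
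\end{abstract}

\section{Introduction}\label{s1}

For a random vector $X$ in $\R^n$ with density $f$, consider the Shannon entropy and the R\'enyi entropy of order $r>1$,
$$
h(X) = -\int f\log f\,dx, \qquad h_r(X) = -\frac{1}{r-1}\,\log\int f^r\,dx,
$$
together with the entropy powers $N(X) = e^{2h(X)/n}$ and $N_r(X) = e^{2h_r(X)/n}$. We put $N_r(X)=0$ when $X$ has no density in $L^r$. Throughout, $X_1,\dots,X_k$ are independent and $S = X_1+\dots+X_k$.

The entropy power inequality (EPI) of Shannon and Stam \cite{Sh}, \cite{St} says that $N(X_1+X_2) \geq N(X_1)+N(X_2)$. Artstein, Ball, Barthe and Naor \cite{ABBN} strengthened it to
\be\label{abbn}
(k-1)\,N(S) \,\geq\, \sum_{i=1}^k N(S-X_i).
\en
For i.i.d. summands, \eqref{abbn} means that the entropy of $Z_k = (X_1+\dots+X_k)/\sqrt{k}$ is non-decreasing in $k$, which had been a long-standing conjecture. See \cite{TV}, \cite{Co} for other proofs of this monotonicity, and \cite{MB}, \cite{MG} for general families of overlapping sums.

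The EPI itself has several R\'enyi versions. Bobkov and Chistyakov \cite{BC} obtained one with a multiplicative constant, later improved in \cite{RS}. Bobkov and Marsiglietti \cite{BM} showed that the constant may be traded for a power,
\be\label{bm}
N_r^\alpha(X_1+X_2) \,\geq\, N_r^\alpha(X_1)+N_r^\alpha(X_2), \qquad \alpha \geq \frac{r+1}{2},
\en
and Li \cite{Li} lowered this exponent. All these results come from the sharp Young inequality, which compares a sum with disjoint blocks of its summands. They relate $Z_{2k}$ to $Z_k$, but do not reach the step from $k$ to $k+1$. Moreover, $h_r(Z_k)$ may be eventually decreasing (\cite[Section VII]{BM}, \cite{BM2}). This leaves the question of whether a power of $N_r$, not depending on $k$, satisfies \eqref{abbn}. We show that it does, for every order.

\begin{thm}\label{t1}
Let $r>1$ and $k \geq 2$. For arbitrary independent random vectors $X_1,\dots,X_k$ in $\R^n$,
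\be\label{main}
(k-1)\,N_r^\alpha(S) \,\geq\, \sum_{i=1}^k N_r^\alpha(S-X_i)
\en
for all $\alpha \geq 6r-5$.
\end{thm}

The exponent involves neither $n$ nor $k$. It tends to $1$ as $r \downarrow 1$, so that \eqref{abbn} is a limiting case. For $k=2$ it is larger than the one in \eqref{bm}. Its growth in $r$ is nevertheless optimal up to a logarithmic factor, and no exponent that stays bounded as $r\to\infty$ is possible even for a large number of i.i.d. summands.

Theorem \ref{t1} is a special case of a more general statement. Let $\C$ be a collection of non-empty subsets of $[k]=\{1,\dots,k\}$. Positive numbers $(\gamma_s)_{s\in\C}$ form a fractional partition if $\sum_{s \ni i}\gamma_s = 1$ for every $i \in [k]$. Write $S_s = \sum_{i\in s}X_i$ and $s^c = [k]\setminus s$.

\begin{thm}\label{t2}
Let $r>1$, and let $(\gamma_s)$ be a fractional partition such that $|s^c| \leq \ell$ for all $s \in \C$, where $\ell \geq 1$. For arbitrary independent random vectors $X_1,\dots,X_k$ in $\R^n$,
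\be\label{frac}
N_r^\alpha(S) \,\geq\, \sum_{s\in\C}\gamma_s\,N_r^\alpha(S_s)
\en
for all $\alpha \geq 1 + (1+\sqrt{1+\ell}\,)^2\,(r-1)$.
\end{thm}

To get Theorem \ref{t1}, take the sets of size $k-1$ with $\gamma_s = 1/(k-1)$ and $\ell=1$, and note that $(1+\sqrt2)^2<6$. For a general partition, the limit $r\downarrow1$ gives the inequalities of \cite{MB}, \cite{MG}.

The closest earlier result known to us is due to Bobkov, Madiman and Wang \cite{BMW}. They conjectured a fractional Young inequality and proved it by Fourier analysis when the full convolution is measured in $L^r$ with $r\geq2$ and the partial ones in $L^p$ with $p \leq 2$. Combined with the argument of \cite{BM}, this gives \eqref{frac} at the single order $r=2$, with an absolute exponent. It does not give \eqref{main} for all $k$ at other orders.

Our proof does not use Young's inequality with best constants. In Section \ref{s2} we pass from the R\'enyi entropy to the Shannon entropy of a tilted measure, under which the summands are dependent. In Section \ref{s3} we collect the scores of the sum along the heat semigroup into a single random element of a Hilbert space, and show that it is subgaussian. In Section \ref{s4} we show that subgaussian functions of dependent variables obey an approximate form of Hoeffding's variance drop inequality, and finish the proof. Section \ref{s5} contains lower bounds on the exponent, and Section \ref{s6} the consequences for normalized sums.

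\section{Formulation in terms of dependent summands}\label{s2}

We write $D(\cdot\|\cdot)$ for the relative entropy and $I(\cdot\,;\cdot)$ for the mutual information.

Let $Y=(Y_1,\dots,Y_k)$ be a random element of $(\R^n)^k$, whose law $Q$ has a density bounded by $c_1e^{-c_2|y|^2}$ for some $c_1,c_2>0$. Under this assumption all entropies and conditional entropies below are finite. Put
$$
Y_s = (Y_i)_{i\in s}, \qquad W_s = \sum_{i\in s}Y_i, \qquad W = W_{[k]}.
$$
Let $P=P_1\otimes\dots\otimes P_k$ be a product probability measure with $D(Q\|P)<\infty$. Denoting by $Q_s$ and $P_s$ the marginals on the coordinates in $s$, we set $D_\emptyset=0$ and
$$
D_s = D(Q_s\|P_s), \qquad D = D_{[k]}, \qquad \kappa(s) = D-D_{s^c}, \qquad b_s = I(Y_s;Y_{s^c}).
$$
For disjoint sets $s$ and $t$, the chain rule gives $D_{s\cup t} = D_s+D_t+I(Y_s;Y_t)$. In particular, the increments $D_{s\cup\{i\}}-D_s$ $(i \notin s)$ are non-negative and non-decreasing in $s$. It follows that $\kappa$ is non-decreasing with respect to inclusion, and that
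\be\label{kappa}
b_s \leq \kappa(s^c), \qquad b_s \leq \kappa(s) \leq \sum_{i\in s}\kappa(\{i\}).
\en
It also follows that $D_s \leq \sum_{i\in s}(D_{[i]}-D_{[i-1]})$. Summing with the weights $\gamma_s$, we obtain Shearer's inequality (cf. \cite{MT})
\be\label{shearer}
\sum_{s}\gamma_s\,D(Q_s\|P_s) \,\leq\, D(Q\|P).
\en
The latter uses nothing about $Q$ except that the right-hand side is finite.

\begin{prop}\label{p1}
Let $(\gamma_s)$ and $\ell$ be as in Theorem \ref{t2}. Let $\lambda_s\in(0,1]$ be such that the weights $w_s=\gamma_s\lambda_s$ add up to $1$, and put
$$
L = \frac n2\sum_s w_s\log\frac1{\lambda_s}, \qquad
A = \sum_s w_s\,I(Y_{s^c};W), \qquad
K = \sum_s w_s\,\kappa(s^c).
$$
Then
\be\label{dep}
\sqrt L \,\leq\, \sqrt A + c\,\sqrt K, \qquad c = 1+\sqrt{1+\ell}.
\en
\end{prop}

Other entropy power inequalities for dependent summands may be found in \cite{Jo}, \cite{MMR}. The error term in \cite{MMR} is an integral of Fisher informations along a semigroup. For our purpose it is essential that the error be a relative entropy, and that it be small when the sets $s^c$ are small.

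The link with the R\'enyi entropy is the following well-known variational formula, of the kind used to express convolution inequalities through entropy in \cite{CC}, \cite{CL}. Let $r'=r/(r-1)$. If $X$ has a density $f \in L^r$, and $U$ has a density $g$ and finite entropy, then
\be\label{var}
h(U) + r'D(g\|f) - h_r(X) \,=\, \frac1{r-1}\,D\Big(g\,\Big\|\,\frac{f^r}{\int f^r}\Big) \,\geq\, 0,
\en
as one sees by writing out both sides.

\begin{proof}[Proof of Theorem \ref{t2}, given Proposition \ref{p1}]
We may assume that each $X_i$ is the sum of a bounded random vector and an independent Gaussian one with covariance $\varepsilon I_n$. Indeed, let $\varphi_\varepsilon$ be the density of this Gaussian vector. For any probability measure $\mu$, the norm $\|\mu*\varphi_\varepsilon\|_r$ increases to $\|\mu\|_r$ as $\varepsilon\downarrow0$, where $\|\mu\|_r=\infty$ if $\mu$ has no density in $L^r$. For fixed $\varepsilon$, this norm is continuous in $\mu$ with respect to total variation, which allows truncation.

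Let $P$ be the law of $(X_1,\dots,X_k)$, and let $f$ be the density of $S$. Define $Q$ by
$$
\frac{dQ}{dP}(y) \,=\, \frac{f(y_1+\dots+y_k)^{r-1}}{\int f^r}.
$$
This function is bounded, so $Q$ and $P$ satisfy the above assumptions. The sum $W$ has density $g=f^r/\int f^r$, and $D=D(g\|f)$ because $dQ/dP$ depends on the sum only. By \eqref{var} and the data processing inequality,
$$
h_r(S) = h(W)+r'D, \qquad h_r(S_s) \leq h(W_s)+r'D_s .
$$
Since $h(W|Y_{s^c}) = h(W_s|Y_{s^c})$, we have
$$
h(W)-h(W_s) \,=\, I(Y_{s^c};W)-I(Y_{s^c};W_s) \,\geq\, I(Y_{s^c};W)-b_s.
$$
Recalling that $b_s \leq \kappa(s^c) = D-D_s$, we arrive at
\be\label{gain}
h_r(S)-h_r(S_s) \,\geq\, I(Y_{s^c};W)+\frac{\kappa(s^c)}{r-1}.
\en
Hence, by \eqref{dep} and the Cauchy-Schwarz inequality, for all admissible $(\lambda_s)$,
\be\label{lin}
L \,\leq\, \big(1+c^2(r-1)\big)\Big(A+\frac K{r-1}\Big) \,\leq\, \alpha\sum_s w_s\big(h_r(S)-h_r(S_s)\big).
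\en

Now put $v_s=N_r^\alpha(S_s)/N_r^\alpha(S)$, so that $0<v_s\leq1$ by \eqref{gain}. Suppose that $V=\sum_s\gamma_sv_s>1$. Then $\lambda_s=v_s/V$ is an admissible choice, and \eqref{lin} becomes
$$
\sum_s w_s\log\frac V{v_s} \,\leq\, \sum_s w_s\log\frac1{v_s}.
$$
This contradicts $V>1$ and proves \eqref{frac}.
\end{proof}

\section{Scores along the heat semigroup}\label{s3}

Fix $T>0$, which will eventually tend to infinity. Let $\H$ be the Hilbert space $L^2((0,T),\frac12d\tau;\R^n)$, with inner product $(\cdot,\cdot)_\H$ and norm $|\cdot|_\H$. For random elements $\xi=(\xi_\tau)$ and $\zeta=(\zeta_\tau)$ of $\H$, write
$$
\langle\xi,\zeta\rangle = \frac12\int_0^T\E\,\xi_\tau\cdot\zeta_\tau\,d\tau, \qquad \|\xi\|^2=\langle\xi,\xi\rangle .
$$

Let $U$ be one of the sums $W_s$, and let $V$ be either $Y_{s^c}$ or a random variable with finitely many values. Let $Z$ be a standard normal vector in $\R^n$, independent of $(Y,V)$. The conditional score of $U+\sqrt\tau Z$ given $V$ is
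$$
\rho_\tau(U|V) \,=\, -\frac1{\sqrt\tau}\ \E\big[Z\,\big|\,U+\sqrt\tau Z,\,V\big].
$$
We write $\rho_\tau(U)$ when $V$ is constant. Given $V$, the vector $U$ has a bounded density and a finite second moment. Therefore de Bruijn's identity in its integrated form (\cite{St}, \cite{Ba}) applies and gives
\be\label{bruijn}
\|\rho(U|V)\|^2 \,=\, h(U+\sqrt TZ\,|\,V)-h(U|V).
\en
Since $\rho_\tau(U)$ is the conditional expectation of $\rho_\tau(U|V)$ given $U+\sqrt\tau Z$, the Pythagorean theorem yields
\be\label{pyth}
\|\rho(U|V)-\rho(U)\|^2 \,=\, I(U;V)-I(U+\sqrt TZ;V) \,\leq\, I(U;V).
\en

The main object of the proof is the score of the full sum with the noise averaged out,
$$
m \,=\, \E\,[\,\rho\,|\,Y\,], \qquad \rho=\rho(W).
$$
It is an $\H$-valued function of $Y$, and $\|m\|\leq\|\rho\|<\infty$. Put
\be\label{pq}
p_s = \big\|\E[m|Y_s]\big\|^2, \qquad q_s = \big\|m-\E[m|Y_s]\big\|^2,
\en
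so that $p_s+q_s=\|m\|^2$.

\begin{lemma}\label{l1}
For every non-empty $s\subset[k]$ and every $\lambda\in(0,1]$,
\be\label{one}
\frac n2\log\frac1\lambda \,\leq\, I(Y_{s^c};W)+\frac{p_s}\lambda-\|m\|^2+2\sqrt{\frac{q_sb_s}\lambda}+\varepsilon_T,
\en
where $\varepsilon_T=\frac n2\log\big(1+\frac{\E|W_s|^2}{n\lambda T}\big)$. In addition,
\be\label{two}
\sqrt{q_s} \,\leq\, \sqrt{I(Y_{s^c};W)}+\sqrt{b_s}.
\en
\end{lemma}

\begin{proof}
Write $Z=\sqrt\lambda\,Z_1+\sqrt{1-\lambda}\,Z_2$ with independent standard normal vectors $Z_1,Z_2$, independent of $Y$. Consider the scores of $W_s$ at the smaller noise level $\lambda\tau$,
$$
\sigma_\tau = -\frac1{\sqrt{\lambda\tau}}\,\E\big[Z_1\,\big|\,W_s+\sqrt{\lambda\tau}Z_1,\,Y_{s^c}\big], \qquad
\sigma_\tau^0 = -\frac1{\sqrt{\lambda\tau}}\,\E\big[Z_1\,\big|\,W_s+\sqrt{\lambda\tau}Z_1\big],
$$
and their averages $\mu=\E[\sigma|Y]$ and $\mu^0=\E[\sigma^0|Y]$. Note that $\mu^0$ is a function of $Y_s$. After the change of time $\tau\to\lambda\tau$, \eqref{bruijn} and \eqref{pyth} give
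\be\label{sig}
\lambda\|\sigma\|^2 = h(W_s+\sqrt{\lambda T}Z_1\,|\,Y_{s^c})-h(W|Y_{s^c}), \qquad
\lambda\|\mu-\mu^0\|^2 \leq \lambda\|\sigma-\sigma^0\|^2 \leq b_s .
\en

The vector $\rho_\tau$ is a function of $W_s+\sqrt{\lambda\tau}Z_1$, $Y_{s^c}$ and $Z_2$, and the definition of $\sigma_\tau$ is unchanged if $Z_2$ is added to the condition. Using also $\E[Z_1|Y,Z]=\sqrt\lambda\,Z$, we find
$$
\E\,\rho_\tau\cdot\sigma_\tau \,=\, -\frac1{\sqrt{\lambda\tau}}\,\E\,\rho_\tau\cdot Z_1 \,=\, -\frac1{\sqrt\tau}\,\E\,\rho_\tau\cdot Z \,=\, \E\,|\rho_\tau|^2 .
$$
Thus
\be\label{split}
\|\rho\|^2 \,=\, \langle\rho,\sigma\rangle \,=\, \langle m,\mu\rangle+\langle\rho-m,\sigma-\mu\rangle .
\en

Given $Y$, the vectors $\rho_\tau-m_\tau$ and $\sigma_\tau-\mu_\tau$ are centered functions of $Z$ and of $Z_1$, respectively. By Gebelein's inequality \cite{Ge}, which follows from the expansion in Hermite polynomials, the correlation between such functions is at most $\sqrt\lambda$. Hence
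$$
2\langle\rho-m,\sigma-\mu\rangle \,\leq\, \|\rho-m\|^2+\lambda\|\sigma-\mu\|^2 \,=\, \|\rho\|^2-\|m\|^2+\lambda\|\sigma\|^2-\lambda\|\mu\|^2 .
$$
Inserting this in \eqref{split}, we get
\be\label{key}
\|\rho\|^2-\lambda\|\sigma\|^2 \,\leq\, 2\langle m,\mu\rangle-\lambda\|\mu\|^2-\|m\|^2 .
\en

By \eqref{bruijn} and \eqref{sig}, the left-hand side of \eqref{key} equals
$$
h(W+\sqrt TZ)-h(W_s+\sqrt{\lambda T}Z_1\,|\,Y_{s^c})-I(Y_{s^c};W).
$$
The first entropy is at least $\frac n2\log(2\pi eT)$. The second is at most $\frac n2\log\big(2\pi e(\lambda T+\frac1n\E|W_s|^2)\big)$, by the maximum entropy property of Gaussian laws. So the left-hand side is at least $\frac n2\log\frac1\lambda-\varepsilon_T-I(Y_{s^c};W)$.

To bound the right-hand side, let $\Pi=\E[\,\cdot\,|Y_s]$. Since $\Pi\mu^0=\mu^0$, \eqref{sig} implies $\|\mu-\Pi\mu\|^2\leq b_s/\lambda$. Therefore
$$
2\langle m,\mu\rangle-\lambda\|\mu\|^2
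\,\leq\, 2\langle\Pi m,\Pi\mu\rangle-\lambda\|\Pi\mu\|^2+2\langle m-\Pi m,\mu-\Pi\mu\rangle
\,\leq\, \frac{p_s}\lambda+2\sqrt{\frac{q_sb_s}\lambda},
$$
and \eqref{one} follows.

Finally, take $\lambda=1$. Then $\sigma=\rho(W|Y_{s^c})$, and by \eqref{pyth}, $\|m-\mu\|^2\leq\|\rho-\sigma\|^2\leq I(Y_{s^c};W)$. As $\sqrt{q_s}\leq\|m-\mu^0\|$, \eqref{two} follows from \eqref{sig} and the triangle inequality.
\end{proof}

The next lemma requires no information on the concentration of $Y$. The last step of its proof is the Bobkov-G\"otze duality between entropy and Laplace transforms \cite{BG}.

\begin{lemma}\label{l2}
For every $a\in\H$,
\be\label{subg}
\log\E\,e^{(a,m)_\H} \,\leq\, \frac14\,|a|_\H^2 .
\en
\end{lemma}

\begin{proof}
Let $V$ take the values $0$ and $1$, with $(Y,V)$ independent of $Z$. Then $\E[m|V]=\E[\rho|V]$, while $\E[\rho_\tau(W|V)|V]=-\tau^{-1/2}\,\E[Z|V]=0$. By \eqref{pyth},
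\be\label{side}
\big\|\E[m|V]\big\|^2 \,\leq\, \|\rho-\rho(W|V)\|^2 \,\leq\, I(W;V) \,\leq\, I(Y;V).
\en

Let $R$ be a probability measure with a bounded density $g$ with respect to $Q$. For small $\delta>0$, define $V$ by $\mathbb{P}\{V=1|Y\}=\delta g(Y)$. The left-hand side of \eqref{side} is then at least $\delta\,|\E_Rm|_\H^2$. The right-hand side equals $\delta D(R\|Q)+(1-\delta)D(R'\|Q)$, where $R'$ has density $(1-\delta g)/(1-\delta)$ with respect to $Q$, so that $D(R'\|Q)=O(\delta^2)$. Letting $\delta\to0$, we obtain
$$
|\E_Rm|_\H^2 \,\leq\, D(R\|Q).
$$
Apply this with $g$ proportional to $e^u$, where $u=\min\{(a,m)_\H,M\}$. Then
$$
\log\E\,e^u \,=\, \E_Ru-D(R\|Q) \,\leq\, |a|_\H\sqrt{D(R\|Q)}-D(R\|Q) \,\leq\, \frac14\,|a|_\H^2,
$$
and it remains to let $M\to\infty$.
\end{proof}

\section{The variance drop under dependence}\label{s4}

Consider first the case $Q=P$. Then $b_s=0$, and Hoeffding's variance drop inequality (cf. \cite{MB}) gives $\sum_s\gamma_sp_s\leq\|m\|^2$ for the centered function $m$. Averaging \eqref{one} with $\lambda=\lambda_s$ and with the weights $w_s$, and letting $T\to\infty$, we get $L\leq A$. This is the known inequality for the Shannon entropy.

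For dependent variables the variance drop inequality fails. We show that for subgaussian functions its failure is controlled by the deficit in \eqref{shearer},
$$
\Delta \,=\, D-\sum_s\gamma_sD_s \,\geq\, 0 .
$$
The idea of replacing the variance drop by an inequality for mutual information appears, for independent variables, in the work of Kamath and Nair \cite{KN} (see also the discussion in \cite{Co}).

\begin{lemma}\label{l3}
Let $m$ be any square integrable function of $Y$ with values in $\H$ which satisfies \eqref{subg}, and define $p_s,q_s$ by \eqref{pq}. Let $0\leq w_s\leq\gamma_s$, $\sum_sw_s=1$, and $G=\sum_sw_sq_s$. Then
\be\label{drop}
\sum_s\gamma_sp_s-\|m\|^2 \,\leq\, \Delta+2\sqrt{G\Delta}.
\en
\end{lemma}

\begin{proof}
Orthogonal projections in $\H$ preserve \eqref{subg}, so by approximation we may assume that $m$ takes values in $\R^d$. Fix $\eta>0$ and put $U=m+\sqrt{\eta/2}\,\Gamma$, where $\Gamma$ is standard normal in $\R^d$ and independent of $Y$. We estimate the information carried by $U$ from both sides.

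By \eqref{subg}, $\log\E\,e^{a\cdot U}\leq(1+\eta)|a|^2/4$ for all $a\in\R^d$. If $\nu$ is the law of $U$ and $\nu'$ is a probability measure with mean $x$, the Gibbs variational principle gives
$$
D(\nu'\|\nu) \,\geq\, \sup_a\Big[a\cdot x-\frac{1+\eta}4\,|a|^2\Big] \,=\, \frac{|x|^2}{1+\eta}.
$$
Taking for $\nu'$ the conditional law of $U$ given $Y_s$ and averaging, we get
\be\label{low}
I(Y_s;U) \,\geq\, \frac{p_s}{1+\eta}.
\en
On the other hand, $I(Y;U|Y_s)$ does not exceed the expected relative entropy between the Gaussian laws with covariance $\frac\eta2I_d$ and with means $m$ and $\E[m|Y_s]$. That is,
\be\label{up}
I(Y;U)-I(Y_s;U) \,=\, I(Y;U|Y_s) \,\leq\, \frac{q_s}\eta .
\en
In the same way, $I(Y;U)\leq\|m\|^2/\eta<\infty$.

Now apply \eqref{shearer} to the conditional law of $Y$ given $U$, and take the expectation. The expected relative entropy of its marginal on $s$ with respect to $P_s$ is $D_s+I(Y_s;U)$. Hence
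$$
\sum_s\gamma_s\,I(Y_s;U) \,\leq\, I(Y;U)+\Delta .
$$
Subtracting $\sum_sw_sI(Y_s;U)$ from both sides and using \eqref{low} and \eqref{up}, we obtain
$$
\frac1{1+\eta}\sum_s(\gamma_s-w_s)\,p_s \,\leq\, \frac G\eta+\Delta .
$$
Optimization over $\eta$ gives $\sum_s(\gamma_s-w_s)p_s\leq G+\Delta+2\sqrt{G\Delta}$. This is \eqref{drop}, because $\sum_sw_sp_s+G=\|m\|^2$.
\end{proof}

Note that the error in \eqref{drop} involves $G$ rather than $\|m\|^2$. In the setting of Theorem \ref{t1}, the quantity $L$ is at most of order $n/k$ for evenly spread weights, and it is this feature that makes the exponent independent of $k$.

\begin{proof}[Proof of Proposition \ref{p1}]
Apply \eqref{one} with $\lambda=\lambda_s$, multiply by $w_s=\gamma_s\lambda_s$, and sum over $s$. Put $B=\sum_s\gamma_sb_s$. By the Cauchy-Schwarz inequality,
$$
\sum_sw_s\sqrt{\frac{q_sb_s}{\lambda_s}} \,=\, \sum_s\sqrt{w_sq_s}\,\sqrt{\gamma_sb_s} \,\leq\, \sqrt{GB}.
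$$
Together with Lemmas \ref{l2} and \ref{l3}, this gives
\be\label{sum}
L \,\leq\, A+\Delta+2\sqrt G\,\big(\sqrt\Delta+\sqrt B\,\big)+o(1) \qquad (T\to\infty).
\en
It remains to bound $\Delta$, $G$ and $B$ in terms of $A$ and $K$.

Since $w_s\leq\gamma_s$, we have $\Delta\leq D-\sum_sw_sD_s=K$. By \eqref{kappa}, $\sum_sw_sb_s\leq K$. Hence \eqref{two} and Minkowski's inequality imply $\sqrt G\leq\sqrt A+\sqrt K$.

As for $B$, observe that for every $i\in[k]$,
$$
\sum_{s\ni i}(\gamma_s-w_s) \,=\, 1-\sum_{s\ni i}w_s \,=\, \sum_{s\not\ni i}w_s .
$$
Using \eqref{kappa} and then the monotonicity of $\kappa$, we get
$$
\sum_s(\gamma_s-w_s)\,b_s
\,\leq\, \sum_{i=1}^k\kappa(\{i\})\sum_{s\ni i}(\gamma_s-w_s)
\,=\, \sum_sw_s\sum_{i\in s^c}\kappa(\{i\})
\,\leq\, \ell K .
$$
Therefore $B\leq(1+\ell)K$.

These bounds do not depend on $T$. Inserting them in \eqref{sum} and letting $T\to\infty$, we conclude that
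$$
L \,\leq\, A+K+2c\,\big(\sqrt A+\sqrt K\,\big)\sqrt K \,=\, A+2c\sqrt{AK}+(2c+1)K .
$$
Since $c^2=2c+\ell\geq2c+1$, the last expression is at most $(\sqrt A+c\sqrt K)^2$.
\end{proof}

\section{How small can the exponent be?}\label{s5}

With $X_3=\dots=X_k=0$, \eqref{main} turns into the inequality for two summands. The examples of \cite[Sections V and VI]{BM} therefore show that, for each $k$, \eqref{main} fails when $\alpha=1$, and that the best exponent $\alpha(r)$ in Theorem \ref{t1} satisfies
$$
\frac{(r-1)\log2}{2\log\frac{r+1}2} \,\leq\, \alpha(r) \,\leq\, 6r-5 .
$$
We have not determined $\alpha(r)$. Nor do we know whether the dependence on $\ell$ in Theorem \ref{t2} can be removed for all $r$.

One might hope that the exponent can be taken close to $1$ for many i.i.d. summands. For a fixed sufficiently regular law, the increments of $h_r(Z_k)$ are indeed of order at most $k^{-2}$ (cf. \cite{BM2}). The next statement shows that, for large $r$, nothing of this kind holds uniformly over all laws.

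\begin{prop}\label{p2}
For every $\varepsilon>0$ there exist $r_0$ and $k_0$ with the following property. For all $r\geq r_0$ and $k\geq k_0$, there are i.i.d. real random variables $X_i$, with a smooth bounded density and finite moments of all orders, such that
$$
N_r(X_1+\dots+X_{k+1}) \,<\, \Big(1+\frac1k\Big)^\varepsilon N_r(X_1+\dots+X_k).
$$
\end{prop}

\begin{proof}
Let $\xi_t=\pi_t+\sigma B_t$, where $\pi_t$ is a Poisson process of rate one and $B_t$ is an independent Brownian motion. The density $f_t$ of $\xi_t$ satisfies
$$
\partial_tf_t(x) \,=\, f_t(x-1)-f_t(x)+\frac{\sigma^2}2f_t''(x).
$$
Let $x$ be a point of global maximum of $f_t$. The equality $f_t'(x)=0$ means that $\E[\pi_t|\xi_t=x]=x$. The recursion for the Poisson probabilities and Jensen's inequality then give
$$
\frac{f_t(x-1)}{f_t(x)} = \E\Big[\frac{\pi_t}t\,\Big|\,\xi_t=x\Big] = \frac xt, \qquad
\frac{f_t(x+1)}{f_t(x)} \geq \E\Big[\frac t{\pi_t+1}\,\Big|\,\xi_t=x\Big] \geq \frac t{x+1}.
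$$
Both ratios are at most $1$. Hence $t-1\leq x\leq t$, and at this point
\be\label{mode}
t\,\partial_t\log f_t(x) \,=\, x-t+\frac{\sigma^2t}2\,\frac{f_t''(x)}{f_t(x)}.
\en

Assume that $\varepsilon\leq1$, and put $\delta=\varepsilon/8$. Fix $a>0$, and take $t=j+\delta$ and $\sigma^2=a/t$ with a large integer $j$. By Stirling's formula, dominated convergence and Poisson summation, as $j\to\infty$,
$$
\sqrt{2\pi t}\,f_t(j+y) \,\longrightarrow\, \theta(y) = 1+2\sum_{l\geq1}e^{-2\pi^2al^2}\cos(2\pi ly)
$$
uniformly on $[-1,1]$, together with the first two derivatives. We know that $x-j\in[\delta-1,\delta]$, and on this interval $\theta$ attains its maximum only at $0$. Thus $x-j\to0$, and the right-hand side of \eqref{mode} tends to $-\delta+a\theta''(0)/(2\theta(0))$. This limit exceeds $-2\delta$ if $a$ is large enough.

Fix such an $a$ and a sufficiently large $j$, which determines $\sigma$ and $t$. For some $t'>t$ we then have
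$$
\log\|f_t\|_\infty-\log\|f_{t'}\|_\infty \,\leq\, \log f_t(x)-\log f_{t'}(x) \,<\, 2\delta\log\frac{t'}t .
$$
Since $h_r(\xi_u)\to-\log\|f_u\|_\infty$ as $r\to\infty$, it follows that $h_r(\xi_{t'})-h_r(\xi_t)<2\delta\log(t'/t)$ for all $r\geq r_0$.

If $k$ is so large that $1+\frac1k\leq t'/t$, the interval $[t,t']$ contains at least $\frac12\log(t'/t)/\log(1+\frac1k)$ consecutive intervals of the form $[u,(1+\frac1k)u]$. The function $h_r(\xi_u)$ is non-decreasing in $u$, so on one of them its increment is less than $4\delta\log(1+\frac1k)$. It remains to take $X_i$ distributed as $\xi_{u/k}$ for that value of $u$.
\end{proof}

\section{Normalized sums and L\'evy processes}\label{s6}

In this section $\alpha=6r-5$. Apply \eqref{main} to every subfamily of $j+1$ summands and add the resulting inequalities. This shows that, for arbitrary independent $X_1,\dots,X_k$, the averages
$$
\frac1j\,\binom kj^{-1}\sum_{|s|=j}N_r^\alpha(S_s), \qquad j=1,\dots,k,
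$$
are non-decreasing in $j$. So for the family of all subsets of a given size, \eqref{frac} holds with an exponent that does not depend on $\ell$. For identically distributed summands, the scaling $N_r(\sqrt k\,Z_k)=kN_r(Z_k)$ leads to the following statement.

\begin{cor}\label{c1}
Let $r>1$, and let $X_1,X_2,\dots$ be i.i.d. random vectors in $\R^n$. Then $k^{1-1/\alpha}N_r(Z_k)$ is non-decreasing in $k$. In particular, whenever $h_r(Z_k)$ is finite,
\be\label{clt}
h_r(Z_{k+1})-h_r(Z_k) \,\geq\, -\frac n2\Big(1-\frac1\alpha\Big)\log\Big(1+\frac1k\Big) \,\geq\, -\frac{3n\,(r-1)}k .
\en
\end{cor}

No moment or smoothness assumptions are needed here, and in the limit $r\downarrow1$ we recover the monotonicity of the Shannon entropy. For large $r$, a correction of order $1/k$ in \eqref{clt} cannot be avoided: the laws of Proposition \ref{p2} satisfy
$$
h_r(Z_{k+1})-h_r(Z_k) \,<\, -\frac{1-\varepsilon}2\,\log\Big(1+\frac1k\Big).
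$$

Since the exponent does not depend on $k$, Corollary \ref{c1} also has a continuous-time form. For every L\'evy process $(\xi_t)$ in $\R^n$, the function
$$
t \,\longmapsto\, \frac1t\,N_r^\alpha(\xi_t)
$$
is non-decreasing on $(0,\infty)$. Indeed, the corollary gives $N_r^\alpha(\xi_{qt})\geq qN_r^\alpha(\xi_t)$ for rational $q\geq1$, and this extends to all real $q \geq 1$ because $N_r(\xi_t)$ is non-decreasing in $t$.

\end{document}
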